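\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{koro}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp Reverse Inequalities for the Sine Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract.} The conjecture of Maresch and Schuster on the sine transform of even
isotropic measures is proved in dimension three. In $\R^n$, cross measures are shown to be
the only minimizers of the $m$-th intrinsic volume of the associated convex body for $m=2$
and for $2\le m\le n-11$. All inequalities come with a stability term, and they lead to
extremal properties of the cube in geometric tomography.
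\end{quote}

\section{Introduction}

Many reverse isoperimetric inequalities reduce to extremal problems for isotropic measures.
The model case is the cosine transform. By the work of Ball \cite{ball91a,ball91b}, Barthe
\cite{barthe98}, and Lutwak, Yang, and Zhang \cite{LYZ}, the zonoid generated by an even
isotropic measure has least volume, and its polar has greatest volume, exactly when the
zonoid is a cube. Hug and Schneider \cite{HS} extended the first statement to intrinsic
volumes. Maresch and Schuster \cite{MS} studied the corresponding problem for the sine
transform, where segments are replaced by discs of codimension one.

We work in $\R^n$, $n\ge3$, with unit ball $B$ of volume $\kappa_n$. A finite Borel measure
$\mu$ on $S^{n-1}$ is \emph{isotropic} if $\int u\otimes u\,d\mu(u)=\mathrm{Id}$. A
\emph{cross measure} gives mass $\frac12$ to each of $\pm b_1,\dots,\pm b_n$, where
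$b_1,\dots,b_n$ is an orthonormal basis. The letter $\nu$ always denotes a cross measure.

\medskip\noindent{\bf Definition.} For an isotropic measure $\mu$, let $S_\mu$ be the convex
body whose support function is the sine transform of $\mu$,
\[h(S_\mu,x)=\int_{S^{n-1}}\|x|u^\perp\|\,d\mu(u),\qquad x\in\R^n,\]
and let $S_\mu^*$ be its polar body.

\medskip
The main theorems of \cite{MS} state that
\begin{equation}\label{old}
\frac{\kappa_n\alpha_n}{\gamma_n^n}\le V(S_\mu)\le\kappa_n\gamma_n^n,\qquad
\frac{\kappa_n}{\gamma_n^n}\le V(S_\mu^*)\le\frac{\kappa_n\gamma_n^n}{\alpha_n},
\end{equation}
where $\alpha_n=n(n-1)^{2n}\Gamma(n)^{-1/(n-1)}$ and
$\gamma_n=(n-1)\kappa_{n-1}^2/(\kappa_{n-2}\kappa_n)$. Normalized Lebesgue measure attains the
two bounds without $\alpha_n$. The other two come from the Brascamp--Lieb inequality and its
inverse. They are asymptotically optimal, but no discrete measure attains them. Maresch and
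Schuster conjectured that, among even isotropic measures, cross measures are the only
minimizers of $V(S_\mu)$ and the only maximizers of $V(S_\mu^*)$. Later work treats $L_p$ and
Grassmannian versions of the transform (see \cite{HLXY,LXZ}). We know of no published
solution of the conjecture in any dimension $n\ge3$.

We measure the distance of $\mu$ from the cross measures by
\[\eta(\mu)=n-\iint(u\cdot v)^4\,d\mu(u)\,d\mu(v).\]
This number is non-negative, and for even $\mu$ it vanishes only for cross measures. Our main
results are the following two theorems.

\begin{satz}\label{thm1}
If $\mu$ is an isotropic measure on $S^2$, then
\[V(S_\mu)\ge V(S_\nu)+\frac{\pi}{42}\,\eta(\mu).\]
\end{satz}

Here $S_\nu$ is the sum of three orthogonal unit discs, called the dice in \cite{MM}. Its
volume is $4\pi(4+\beta)\approx51.07$, with $\beta$ given by (\ref{beta}). For comparison,
(\ref{old}) confines $V(S_\mu)$ to an interval with endpoints near $43.5$ and $54.8$.

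\begin{satz}\label{thm2}
Let $m=2$ or $2\le m\le n-11$. There is $c_{n,m}>0$ such that, for every isotropic measure
$\mu$ on $S^{n-1}$, the $m$-th intrinsic volume satisfies
\[V_m(S_\mu)\ge V_m(S_\nu)+c_{n,m}\,\eta(\mu).\]
\end{satz}

The case $m=1$ is omitted because $V_1(S_\mu)$ does not depend on $\mu$. The polar half of the
conjecture is much easier. It follows quickly from the method used for Theorem \ref{thm2}, and
we include it to complete the picture.

\begin{satz}\label{thm3}
There is $c_n>0$ such that $V(S_\mu^*)\le V(S_\nu^*)-c_n\,\eta(\mu)$ for every isotropic
measure $\mu$ on $S^{n-1}$.
\end{satz}

Thus \emph{the Maresch--Schuster conjecture holds in $\R^3$, including its uniqueness
assertions}. We do not prove the conjectured lower bound for $V(S_\mu)$ when $n\ge4$.

The proofs do not use the Brascamp--Lieb inequality. Theorem \ref{thm1} rests on an exact
formula for the mixed volume of three discs. For Theorem \ref{thm2} we write $V_m(S_\mu)$ as
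the mean of a function of the eigenvalues of a random matrix. A comparison theorem, proved in
Section 3, then reduces the problem to the sign of one fourth derivative. Section 5 contains
the applications to tomography.

\section{Background material}

The facts on mixed volumes collected here can be found in \cite[Chapters 4 and 5]{Sch}. The
intrinsic volume $V_m(K)$ is a positive multiple of $V(K[m],B[n-m])$. Mixed volumes are
continuous and Minkowski multilinear. Hence, if $h(K,\cdot)=\int h(K_u,\cdot)\,d\mu(u)$, then
\begin{equation}\label{lin}
V(K[m],B[n-m])=\int V(K_{u_1},\dots,K_{u_m},B[n-m])\,d\mu^{\otimes m}.
\end{equation}
For $K=S_\mu$ we take $K_u=D_u:=B|u^\perp$. If $X$ is uniform on $S^{n-1}\cap u^\perp$, then
$h(D_u,x)$ is a constant multiple of $\E|x\cdot X|$, with constant $\pi/2$ for $n=3$. So, with
independent $X_i$ uniform on $S^{n-1}\cap u_i^\perp$,
\begin{equation}\label{zon}
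V(D_{u_1},\dots,D_{u_m},B[n-m])=C\,\E\|X_1\wedge\dots\wedge X_m\|,
\end{equation}
where $C=C(n,m)>0$ and $C(3,3)=\pi^3/6$.

If $m\le n-1$ and $K_1,\dots,K_m$ have smooth support functions $h_1,\dots,h_m$, then
\begin{equation}\label{smooth}
V(K_1,\dots,K_m,B[n-m])=\frac1n\int_{S^{n-1}}
D(\nabla^2h_1,\dots,\nabla^2h_m,\mathrm{Id}[n-1-m])\,dv.
\end{equation}
Here the Hessians at $v$ are restricted to $v^\perp$, and $D$ is the mixed discriminant,
normalized by $D(A,\dots,A)=\det A$.

For a polynomial $p(z)$ put $\langle p\rangle=\int_0^\infty e^{-2z}p(z)\,dz$. Let $e_j(W)$ be
the $j$-th elementary symmetric function of the eigenvalues of $W$. For a symmetric
$N\times N$ matrix $W$,
\begin{equation}\label{bracket}
\frac{2^{N+1}}{N!}\langle\det(z-W)\rangle=\sum_{j=0}^N(-2)^j\frac{(N-j)!}{N!}\,e_j(W).
\end{equation}
If $W=\sum_{i=1}^mw_i\otimes w_i$ with $m\le N$, then by multilinearity and the Cauchy--Binet
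formula the right side equals
\begin{equation}\label{disc}
D(\mathrm{Id}-2w_1\otimes w_1,\dots,\mathrm{Id}-2w_m\otimes w_m,\mathrm{Id}[N-m]).
\end{equation}
For positive semidefinite $W$, Newton's inequalities give
\begin{equation}\label{newton}
(j+1)\,e_{j+1}(W)\le\frac{N-j}{N}\,e_1(W)\,e_j(W).
\end{equation}

An isotropic measure has total mass $n$ and satisfies
$\int(x\cdot u)(y\cdot u)\,d\mu(u)=x\cdot y$. In particular,
\[\eta(\mu)=\iint(u\cdot v)^2\big(1-(u\cdot v)^2\big)\,d\mu(u)\,d\mu(v)\ge0.\]
If $\eta(\mu)=0$, any two points in the support of $\mu$ are parallel or orthogonal. Then $\mu$
is concentrated on $\{\pm b_1,\dots,\pm b_n\}$ for an orthonormal basis, with mass one on each
antipodal pair.

\section{A comparison theorem for isotropic measures}

In this section we compare sums of random rank one matrices built from $\mu$ with the diagonal
sums built from $\nu$. The summands are exchanged one at a time, as in Lindeberg's method. Two
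further ingredients have well-known precedents. The characteristic polynomial depends linearly
on a rank one update, a fact exploited by Marcus, Spielman, and Srivastava \cite{MSS}. Fourth
order convexity conditions were used for sums of random signs by Eaton \cite{Eaton}. For
comparisons with Gaussian matrices, see Tropp \cite{Tropp}.

Let $\Sigma_s=\{\lambda\in[0,\infty)^n:\sum\lambda_i=s\}$ and
$\partial=\partial/\partial\lambda_1-\partial/\partial\lambda_2$. Let $\mathcal F(k,s)$ be the
class of symmetric functions $f$, of class $C^4$ near $\Sigma_s$, such that
$\partial^4f(\lambda)\le0$ at every $\lambda\in\Sigma_s$ for which at most $k$ of
$\lambda_3,\dots,\lambda_n$ are non-zero. We write $f(A)$ for the value of $f$ at the
eigenvalues of a symmetric matrix $A$.

\begin{lem}\label{chord}
Let $f\in\mathcal F(k,s)$ and $t>0$. Let $A$ be positive semidefinite, of rank at most $k-1$
and trace $s-t$, with orthonormal eigenbasis $b_1,\dots,b_n$. Then, for $u\in S^{n-1}$,
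\[f(A+t\,u\otimes u)\ge\sum_{i=1}^n(u\cdot b_i)^2f(A+t\,b_i\otimes b_i).\]
\end{lem}

\begin{proof}
Let $Ab_i=\lambda_ib_i$ and $p_i=(u\cdot b_i)^2$. The characteristic polynomial of
$A+t\,u\otimes u$ is
\[\prod_j(z-\lambda_j)-t\sum_ip_i\prod_{j\ne i}(z-\lambda_j).\]
So the left side minus the right side is a continuous function $g(p)$ of the probability
vector $p$, and it vanishes at the vertices of the simplex. It depends only on the total weight
that $p$ gives to each eigenvalue. We may therefore restrict $g$ to a face on which the
$\lambda_i$ are distinct. Among the minimizers of $g$ on this face, choose $p$ with $\|p\|$
maximal. It suffices to show that $p$ is a vertex.

Suppose that the support $T$ of $p$ has at least two elements. Consider the factor
\[Q(z)=\prod_{j\in T}(z-\lambda_j)-t\sum_{i\in T}p_i\prod_{j\in T\setminus\{i\}}(z-\lambda_j)\]
of the characteristic polynomial. Its signs at the ordered points $\lambda_i$, $i\in T$,
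alternate, and it is negative at the largest of them. So its roots are real and simple. Write
$Q=((z-a)^2-d_0^2)\,Q_0$ with $d_0>0$. Since $\deg Q_0=|T|-2$, Lagrange interpolation gives
$q\ne0$, supported in $T$, with
\[Q_0=t\sum_{i\in T}q_i\prod_{j\in T\setminus\{i\}}(z-\lambda_j),\qquad\sum_iq_i=0.\]
For small $|\varepsilon|$, replacing $p$ by $p+\varepsilon q$ replaces $Q$ by
$Q-\varepsilon Q_0$. Two eigenvalues become $a\pm\sqrt{d_0^2+\varepsilon}$, and the others stay
fixed. At most $k$ of the others are non-zero.

Let $\psi(d)$, $|d|\le a$, be the value of $f$ at $a+d$, $a-d$ and these fixed eigenvalues.
Then $\psi$ is even and $\psi^{(4)}\le0$. Hence $\psi'$ is concave on $[0,a]$ with
$\psi'(0)=0$, so $\psi'(d)/d$ is non-increasing. This says that $\psi$ is a concave function
of $d^2$. Thus $\varepsilon\mapsto g(p+\varepsilon q)$ is concave near $0$ and has a minimum at
$0$. It is therefore constant near $0$, which contradicts the maximality of $\|p\|$.
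\end{proof}

From now on, $\E_\mu$ denotes expectation over independent $u_1,\dots,u_m$ with law $\mu/n$.

\begin{theorem}\label{comp}
Let $t_1,\dots,t_m>0$ have sum $s$, and let $\Xi=\sum_it_i\,u_i\otimes u_i$. Suppose that
$\delta\ge0$ and $f+\delta\sum_i\lambda_i^4\in\mathcal F(m,s)$. Then, for every isotropic
measure $\mu$,
\[\E_\mu f(\Xi)\ge\E_\nu f(\Xi)+\frac{\delta\,\eta(\mu)}{n^2}\sum_{i\ne j}t_i^2t_j^2.\]
\end{theorem}

Since $\partial^4\sum_i\lambda_i^4=48$, the hypothesis means that $\partial^4f\le-48\delta$ at
the relevant points.

\begin{proof}
First let $\delta=0$. Put $f_m=f$, and let $f_{k-1}(\lambda)$ be the mean of the $n$ values of
$f_k$ obtained by adding $t_k$ to one coordinate of $\lambda$. By downward induction,
$f_k\in\mathcal F(k,t_1+\dots+t_k)$. Let $\Xi_k=\sum_{i\le k}t_i\,u_i\otimes u_i$. Lemma
\ref{chord} and isotropy give
\[\frac1n\int f_k(\Xi_{k-1}+t_k\,u\otimes u)\,d\mu(u)\ge f_{k-1}(\Xi_{k-1}).\]
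Hence $\E_\mu f(\Xi)\ge f_0(0)$. For $\nu$ all the $\Xi_k$ are diagonal in one basis, and every
step is an equality.

For $\delta>0$, apply this to $f+\delta\sum_i\lambda_i^4$ and expand $\tr\Xi^4$ into words in
the projections $P_i=u_i\otimes u_i$. As $P_i^2=P_i$ and $\E_\mu P_i=\mathrm{Id}/n$, the only
words whose expected trace depends on $\mu$ are $P_iP_jP_iP_j$ with $i\ne j$ (compare
\cite{HZG}). Their expected trace is $(n-\eta(\mu))/n^2$.
\end{proof}

\section{Proof of the main results}

\subsection*{Three discs}

Let $\vartheta$ be uniform on $[0,2\pi]$. For $0\le\varepsilon\le1$, the binomial series gives
\begin{equation}\label{series}
\E\sqrt{1+\sqrt\varepsilon\cos\vartheta}=1-\sum_{k\ge1}g_k\varepsilon^k,\qquad
g_k=\left|\binom{1/2}{2k}\right|\binom{2k}{k}4^{-k}.
\end{equation}
Taking $\varepsilon=1$ shows that $\sum g_k=1-2\sqrt2/\pi<\frac1{10}$. For $|t|\le1$ define
\begin{equation}\label{beta}
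G(t)=\frac{\pi}{2\sqrt2}\,\E\sqrt{1+\sqrt{1-t^2}\cos\vartheta},\qquad
\beta=\E\,G(\cos\vartheta)-1.
\end{equation}

\begin{lem}\label{G}
The function $G$ is even, convex, and increasing on $[0,1]$, with $G(0)=1$. Moreover,
$0<\beta<\frac1{14}$, and $G(\lambda t)-1\ge\lambda^2(G(t)-1)$ for $0\le\lambda\le1$.
\end{lem}

\begin{proof}
By (\ref{series}), $G$ is an increasing concave function of $t^2$ with $G(0)=1$. This gives the
last claim. From $g_{k+1}/g_k=(k^2-\frac1{16})/(k+1)^2$ we obtain, for $0<|t|<1$,
\[G''(t)=\frac{\pi}{2\sqrt2}\sum_{k\ge1}kg_k\,\frac{2k-7/4}{k+1}\,(1-t^2)^{k-1}>0.\]
Being even, continuous and increasing on $[0,1]$, $G$ is therefore convex on $[-1,1]$. Finally,
convexity gives $\beta\le(G(1)-1)\,\E|\cos\vartheta|=2^{-1/2}-2/\pi<\frac1{14}$.
\end{proof}

For $u_1,u_2,u_3\in S^2$, put
\[F=\frac3{2\pi}V(D_{u_1},D_{u_2},D_{u_3}),\qquad x=u_1\cdot u_3,\quad y=u_2\cdot u_3,\quad
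z=u_1\cdot u_2.\]
Also put $b=\sqrt{(1-x^2)(1-y^2)}$. Note that $b\le1-|xy|$.

\begin{lem}\label{three}
If $|z|<1$ and $w=xy+b\cos\vartheta$, then
\[F=\E\left[\sqrt{1-zw}\;G\Big(\frac{w-z}{1-zw}\Big)\right].\]
\end{lem}

\begin{proof}
By (\ref{zon}), $F=\frac{\pi^2}4\E|\det(X_1,X_2,X_3)|$. Fix $X_3$ and let $t_i=u_i\cdot X_3$.
Let $\sigma_1\ge\sigma_2$ be the singular values of the bilinear form
$\det(\cdot,\cdot,X_3)$ on $u_1^\perp\times u_2^\perp$. Its Hilbert--Schmidt norm and its
determinant give
\begin{align*}
\sigma_1^2+\sigma_2^2&=2-\|u_1\times X_3\|^2-\|u_2\times X_3\|^2+\det(u_1,u_2,X_3)^2
=1-z^2+2zt_1t_2,\\
\sigma_1\sigma_2&=|t_1t_2|.
\end{align*}
Set $w=z-2t_1t_2$, so that $\sigma_1^2+\sigma_2^2=1-zw$ and $2\sigma_1\sigma_2=|w-z|$.
Averaging $|\det(X_1,X_2,X_3)|$ over $X_1$ and then over $X_2$ yields
\[\frac{\sqrt2}{\pi}\,\E\sqrt{\sigma_1^2+\sigma_2^2+(\sigma_1^2-\sigma_2^2)\cos\vartheta}
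=\frac4{\pi^2}\sqrt{1-zw}\;G\Big(\frac{w-z}{1-zw}\Big).\]
The projections of $u_1$ and $u_2$ onto $u_3^\perp$ have inner product $z-xy$, and the product
of their lengths is $b$. So $2t_1t_2$ is distributed as $z-xy-b\cos\vartheta$.
\end{proof}

In particular, $F=1+\beta$ for an orthonormal basis, and $F=1$ if two of the vectors are
parallel and orthogonal to the third. Clearly $F=0$ if all three are parallel. By (\ref{lin}),
\begin{equation}\label{cross3}
V(S_\nu)=\frac{2\pi}3\big(6(1+\beta)+18\big)=\frac{2\pi}{3}(24+6\beta).
\end{equation}
The next estimate is an equality in all three configurations. We write
\[\tau=xyz,\qquad\Delta=\det(u_1,u_2,u_3)^2=b^2-(z-xy)^2.\]

\begin{prop}\label{point}
For all $u_1,u_2,u_3\in S^2$,
\[F\ge1-\frac\tau2-\frac{\tau^2}2-\frac1{21}\sum_{t=x,y,z}t^2(1-t^2)
+\beta\Delta\Big(1-\frac{x^2+y^2+z^2}6\Big).\]
\end{prop}

\begin{proof}
By continuity and symmetry, we may assume that $\Delta>0$ and $|z|\le|y|\le|x|$. Let
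$c=1-\tau$. We have $b\le c$ and $3|\tau|\le x^2+y^2+z^2$. The latter implies $\Delta\le c$.
Also $c^2-(1-z^2)\le(z-xy)^2$. Multiplying this by $b^2\le c^2$ gives
\begin{equation}\label{gram}
c^2\Delta\le b^2(1-z^2).
\end{equation}

In Lemma \ref{three} we pair $\vartheta$ with $\vartheta+\pi$. Put $Y=|\cos\vartheta|$ and
\[w_\pm=xy\pm bY,\qquad c_\pm=1-zw_\pm=c\mp zbY,\qquad
M=\tfrac12\big(\sqrt{c_+}+\sqrt{c_-}\big).\]
Since $G$ is even and convex, $F\ge\E[M\,G(\bar t\,)]$, where
\[\bar t=\frac1{2M}\Big(\frac{w_+-z}{\sqrt{c_+}}-\frac{w_--z}{\sqrt{c_-}}\Big)
=bY\,\frac{1-z^2+r}{r(c+r)},\qquad r=\sqrt{c_+c_-}\le c.\]
For the second expression we used $\sqrt{c_-}-\sqrt{c_+}=zbY/M$, $2M^2=c+r$ and
$c+z(xy-z)=1-z^2$. It is decreasing in $r$. Hence, by (\ref{gram}),
\[\bar t\ge bY\,\frac{1-z^2+c}{2c^2}\ge\frac{bY\sqrt{1-z^2}}{c^{3/2}}\ge Y\sqrt{\Delta/c}.\]
Lemma \ref{G} now gives
\[F\ge\E M+\frac\Delta c\,\E\big[M\,(G(Y)-1)\big].\]

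Let $\varepsilon=z^2b^2/c^2\in[0,1]$. By (\ref{series}), $\E M\ge\sqrt c\,(1-\varepsilon/10)$.
The binomial series also gives the pointwise bound
\[M\ge\sqrt c\,\big(1-(1-2^{-1/2})\varepsilon\big)\ge\sqrt c\,(1-\tfrac3{10}\varepsilon).\]
As $\Delta\le c$ and $\frac1{10}+\frac3{10}\beta<\frac18$, it follows that
\begin{equation}\label{mid}
F\ge\sqrt c\,\Big(1-\frac\varepsilon8\Big)+\frac{\beta\Delta}{\sqrt c}.
\end{equation}

In the second term of (\ref{mid}), use $c^{-1/2}\ge1+\tau/2\ge1-(x^2+y^2+z^2)/6$. For the first
term, let $\varrho=\sqrt c$. Since $1-\tau/2-\tau^2/2=c(3-c)/2$,
\[\varrho\Big(1-\frac\varepsilon8\Big)-\Big(1-\frac\tau2-\frac{\tau^2}2-\frac{\varepsilon c}7\Big)
=\varrho\left[\frac{(1-\varrho)^2(2+\varrho)}2
-\varepsilon\Big(\frac{1-\varrho}7-\frac1{56}\Big)\right].\]
This is non-negative, because $t/7-1/56\le t^2$ for all real $t$. Finally, $c\ge1-y^2$ by our
ordering, so
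\[\varepsilon c\le z^2(1-x^2)\le\min_{t=x,y,z}t^2(1-t^2)\le\frac13\sum_{t=x,y,z}t^2(1-t^2).
\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Integrate with respect to $\mu^{\otimes3}$ and write $\eta=\eta(\mu)$. Isotropy gives
$\int\Delta\,d\mu(u_3)=1-z^2$ and
\[\int1=27,\quad\int\tau=3,\quad\int z^2(1-z^2)=3\eta,\quad\int\Delta=6,\quad
\int\Delta z^2=\eta.\]
The same formulas hold with $x$ or $y$ in place of $z$. Moreover,
$\int\tau^2\le\frac12\int z^2(x^4+y^4)=3-\eta$. Proposition \ref{point} yields
\[\int F\ge24+6\beta+\Big(\frac12-\frac37-\frac\beta2\Big)\eta\ge24+6\beta+\frac\eta{28}.\]
Now use $V(S_\mu)=\frac{2\pi}3\int F$ and (\ref{cross3}).
\end{proof}

\subsection*{Intrinsic volumes}

For a symmetric matrix $A$ and a subspace $E$, let $A_E$ be the compression of $A$ to $E$, and
let $\chi(A,E)=\det(z-A_E)$. Define
\[\phi(A)=\int_{S^{n-1}}e^{v\cdot Av}\,\langle\chi(A,v^\perp)\rangle\,dv,\qquad
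f(A)=\int_0^\infty r^{m/2-1}e^{-r}\phi(rA)\,dr.\]
Both are symmetric functions of the eigenvalues $\lambda_i$ of $A$. The derivatives of $\phi$
grow at most like a polynomial times $e^{\max|\lambda_i|}$. So $f$ is smooth for
$\max|\lambda_i|<1$, and we may differentiate under the integral sign.

For $0<\theta<1$, let $S_{\mu,\theta}$ be the body with support function
$\int h_u\,d\mu(u)$, where $h_u(x)=(\|x\|^2-\theta(x\cdot u)^2)^{1/2}$. It converges to $S_\mu$
as $\theta\to1$.

\begin{lem}\label{rep}
Let $2\le m\le n-1$, and let $(t_1,\dots,t_m)$ have the Dirichlet distribution with all
parameters $\frac12$. There is $C=C(n,m)>0$ such that
\[V_m(S_{\mu,\theta})=C\,\E_t\,\E_\mu\,f\Big(\sum_{i=1}^m\theta t_i\,u_i\otimes u_i\Big).\]
\end{lem}

\begin{proof}
Let $v\in S^{n-1}$, $w=u|v^\perp$ and $q=\theta(u\cdot v)^2$. Let $\xi$ have the Gamma density
$(\pi\xi)^{-1/2}e^{-\xi}$. On $v^\perp$,
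\[\nabla^2h_u(v)=\frac{\mathrm{Id}}{(1-q)^{1/2}}-\frac{\theta\,w\otimes w}{(1-q)^{3/2}}
=\E\big[e^{\xi q}\,(\mathrm{Id}-2\theta\xi\,w\otimes w)\big].\]
Insert this into (\ref{smooth}), with independent copies $\xi_1,\dots,\xi_m$. By (\ref{lin}),
(\ref{bracket}) and (\ref{disc}), $V_m(S_{\mu,\theta})$ is a positive multiple of
$\E_\xi\E_\mu\,\phi(\sum_i\theta\xi_i\,u_i\otimes u_i)$. The sum $r=\sum\xi_i$ has density
proportional to $r^{m/2-1}e^{-r}$, and it is independent of the Dirichlet vector
$t_i=\xi_i/r$.
\end{proof}

To compute $\partial^4\phi$, write almost every $v\in S^{n-1}$ as
\[v=(\sqrt s\cos\omega,\ \sqrt s\sin\omega,\ \sqrt{1-s}\,v'),\qquad 0<s<1,\quad v'\in S^{n-3},\]
and put $y=\cos2\omega$. Let $E_v$ be the orthogonal complement of $v'$ in the last $n-2$
coordinates. Let $E_v'$ be spanned by $E_v$ and $(-\sin\omega,\cos\omega,0)$. These are
subspaces of $v^\perp$ of dimensions $n-3$ and $n-2$. The following identity is the key step.

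\begin{lem}\label{key}
If $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ and $\lambda_3\cdots\lambda_n=0$, then
\[\partial^4\phi(A)=-\frac12\int_{S^{n-1}}s^2(1-s)\,y^4\,e^{v\cdot Av}\,
\big\langle5\chi(A,E_v)+s\,\chi(A,E_v')\big\rangle\,dv.\]
\end{lem}

\begin{proof}
Write $\lambda_{1,2}=a\pm d$, so that $\partial=\partial_d$. Put $k=n-2$, $Z=z-a$,
$A'=\operatorname{diag}(\lambda_3,\dots,\lambda_n)$ and $P(z)=\det(z-A')$. We have
$dv=\frac12(1-s)^{k/2-1}ds\,d\omega\,dv'$ and
\[v\cdot Av=s(a+dy)+(1-s)\,v'\cdot A'v'.\]
From $\chi(A,v^\perp)=\sum_iv_i^2\prod_{j\ne i}(z-\lambda_j)$ we get
\[\chi(A,v^\perp)=s(Z+dy)P(z)+(1-s)(Z^2-d^2)\chi(A,E_v).\]
Also $\chi(A,E_v')=(Z+dy)\chi(A,E_v)$. For $\sigma>0$ define the following polynomials in $z$,
which do not depend on $a$ or $d$:
\[H=\sigma^{k/2-1}P(z)\int e^{\sigma v'\cdot A'v'}dv',\qquad
J=\sigma^{k/2}\int e^{\sigma v'\cdot A'v'}\chi(A,E_v)\,dv'.\]
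Let $I(t)=\E\,e^{t\cos\vartheta}$, which satisfies $tI''+I'=tI$. Below, $I$ and its derivatives
are evaluated at $sd$, and $H,J$ at $\sigma=1-s$. Then
\begin{equation}\label{phi}
\phi(A)=\pi\int_0^1e^{sa}\,\big\langle s(ZI+dI')H+(Z^2-d^2)IJ\big\rangle\,ds.
\end{equation}

We eliminate $H$ by two integrations by parts. The Laplace transforms of $H$ and $J$ in
$\sigma$ are Gaussian integrals over $\R^k$. For large $w$ they equal
\[\hat H=2\pi^{k/2}\frac{P(z)}{\sqrt{P(w)}},\qquad
\hat J=\hat H\sum_{i=3}^n\frac1{2(z-\lambda_i)(w-\lambda_i)}.\]
Thus $(w-z)\hat J=(\frac12\partial_z+\partial_w)\hat H$. Since $J=0$ at $\sigma=0$, this means
that
\[(\partial_\sigma-z)J=(\tfrac12\partial_z-\sigma)H.\]
By hypothesis, $H$ vanishes at $z=0$. Integration by parts in $z$ therefore gives, for every
polynomial $q(z)$ and $\sigma=1-s$,
\begin{equation}\label{ibp}
\big\langle(sq-\tfrac12\partial_zq)H\big\rangle=\big\langle q\,(\partial_\sigma-z)J\big\rangle.
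\end{equation}

Let $p=ZI+dI'+I/(2s)$, so that $sp-\frac12\partial_zp=s(ZI+dI')$. The function
$q=\partial_d^4p$ is smooth in $s$ and vanishes at $s=0$, while $J$ vanishes at $s=1$.
Differentiate (\ref{phi}) four times in $d$, apply (\ref{ibp}), and integrate by parts in $s$.
There are no boundary terms, and we obtain
\[\partial^4\phi(A)=\pi\int_0^1e^{sa}\,
\Big\langle J\,\partial_d^4\big[(\partial_s-Z)p+(Z^2-d^2)I\big]\Big\rangle\,ds.\]
By the differential equation for $I$, the square bracket equals
\[-\frac{(1+sZ)I+sd\,I'}{2s^2}=-\frac1{2s^2}\,\E\big[(1+sZ+sdy)\,e^{sdy}\big],\]
where the mean is over $\omega$. Its fourth derivative in $d$ is
\[-\frac{s^2}2\,\E\big[y^4\big(5+s(Z+dy)\big)e^{sdy}\big].\]
Substituting the definition of $J$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
First let $2\le m\le n-11$. Let $A=\operatorname{diag}(\lambda)$ with $\lambda\in\Sigma_\theta$,
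and suppose that at most $m$ of $\lambda_3,\dots,\lambda_n$ are non-zero. Then Lemma \ref{key}
applies to $rA$ for all $r>0$. With $\alpha=m/2+4$ and $L=1-v\cdot Av\in(0,1]$, it gives
\begin{equation}\label{d4f}
\partial^4f(A)=-\frac12\int_{S^{n-1}}s^2(1-s)\,y^4\,\big(5R(E_v)+sR(E_v')\big)\,dv,
\end{equation}
where
\[R(E)=\int_0^\infty r^{\alpha-1}e^{-rL}\langle\chi(rA,E)\rangle\,dr.\]
Let $E$ be $E_v$ or $E_v'$, and let $N=\dim E\ge m+8$. By (\ref{bracket}),
\[R(E)=\frac{N!\,\Gamma(\alpha)}{2^{N+1}L^\alpha}\sum_{j=0}^N(-1)^jT_j,\qquad
T_j=\frac{(N-j)!}{N!}\,\frac{\Gamma(\alpha+j)}{\Gamma(\alpha)}\Big(\frac2L\Big)^je_j(A_E).\]
Since $E\subseteq v^\perp$, we have $e_1(A_E)\le\tr A-v\cdot Av\le L$. So (\ref{newton}) implies
\[T_{j+1}\le\frac{m+8+2j}{(j+1)N}\,T_j\le T_j.\]
The alternating sum is therefore at least $T_0-T_1\ge1-(m+8)/N$. Hence $R(E_v)\ge0$, and
$R(E_v')$ is bounded below by a positive constant depending only on $n$ and $m$. By
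(\ref{d4f}), $\partial^4f(A)\le-48\delta$ for some $\delta=\delta(n,m)>0$ that does not depend
on $\theta$. Theorem \ref{comp} and Lemma \ref{rep} now give
\[V_m(S_{\mu,\theta})-V_m(S_{\nu,\theta})\ge
\frac{C\delta\,\theta^4\eta(\mu)}{n^2}\,\E_t\sum_{i\ne j}t_i^2t_j^2.\]
It remains to let $\theta\to1$.

Now let $m=2$, with $n\ge3$ arbitrary, and put $z=u_1\cdot u_2$. In (\ref{zon}), expand
$\|X_1\wedge X_2\|=\sqrt{1-(X_1\cdot X_2)^2}$ by the binomial series. Let $\zeta$ be a
coordinate of a uniform point of $S^{n-2}$. Averaging over $X_2$ and then over $X_1$ gives
\[\E(X_1\cdot X_2)^{2k}=\E\zeta^{2k}\cdot\E\big(1-(X_1\cdot u_2)^2\big)^k
=\E\zeta^{2k}\cdot\E\big(1-\zeta^2+\zeta^2z^2\big)^k.\]
Consequently,
\[V(D_{u_1},D_{u_2},B[n-2])=a_0-\sum_{j\ge1}a_jz^{2j},\]
where the $a_j$ are positive and summable. For $j\ge1$ we have
$\int z^{2j}d\mu^{\otimes2}\le n$, with equality for $\nu$. For $j=2$ the deficit is
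$\eta(\mu)$. The claim follows from (\ref{lin}).
\end{proof}

The restriction $m\le n-11$ is the condition $m+8\le\dim E_v$ that controls the alternating
sum. It is the reason why this argument does not reach the volume.

\subsection*{The polar body}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $g(A)=\int_{S^{n-1}}e^{v\cdot Av}dv$. For positive semidefinite diagonal $A$,
\[\partial^4g(A)\ge\int_{S^{n-1}}(v_1^2-v_2^2)^4\,dv=:48\delta>0.\]
So Theorem \ref{comp} applies to $-g$, for all $m$ and all weights.

We have $\sqrt q=\int_0^\infty(1-e^{-tq})\,d\rho(t)$ for $q\ge0$, where
$d\rho=t^{-3/2}dt/(2\sqrt\pi)$. Let $\rho_\varepsilon$ be the restriction of $\rho$ to
$[\varepsilon,\infty)$, with total mass $N_\varepsilon$. For $v\in S^{n-1}$, the quantity
\[h_{\mu,\varepsilon}(v)=nN_\varepsilon-\iint e^{-t}e^{t(u\cdot v)^2}\,d\rho_\varepsilon(t)\,d\mu(u)\]
increases to $h(S_\mu,v)$ as $\varepsilon\to0$. Expanding the exponential, we find for $r>0$
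\[\int_{S^{n-1}}e^{-rh_{\mu,\varepsilon}}\,dv=e^{-rnN_\varepsilon}\sum_{m\ge0}\frac{(rn)^m}{m!}
\int e^{-\sum t_i}\,\E_\mu\,g\Big(\sum_{i=1}^mt_i\,u_i\otimes u_i\Big)\,
d\rho_\varepsilon^{\otimes m}.\]
By Theorem \ref{comp}, the same expression for $\nu$ is larger by at least
\[\delta\,\eta(\mu)\,r^2\Big(\int t^2e^{-t}d\rho_\varepsilon\Big)^2
\exp\Big(-rn\int(1-e^{-t})\,d\rho_\varepsilon\Big).\]
As $\varepsilon\to0$, this tends to $\delta\,\eta(\mu)\,r^2e^{-rn}/16$. The theorem now follows
from
\[V(S_\mu^*)=\frac1{n!}\int_0^\infty r^{n-1}\int_{S^{n-1}}e^{-rh(S_\mu,v)}\,dv\,dr.\qedhere\]
\end{proof}

\section{The sine transform in geometric tomography}

Let $K$ be a convex body with non-empty interior, surface area $S(K)$ and surface area measure
$S_{n-1}(K,\cdot)$. As in \cite{MS}, define the body $\Psi K$ by
\[h(\Psi K,v)=\frac{\kappa_{n-2}}{(n-1)\kappa_{n-1}}\int_{S^{n-1}}\|v|u^\perp\|\,dS_{n-1}(K,u).\]
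Up to a constant factor, $h(\Psi K,v)$ is the integral of the boundary measures of the
hyperplane sections of $K$ orthogonal to $v$; see \cite[Section 5]{MS}. The body $K$ is in
\emph{surface isotropic position} if no volume preserving linear map decreases its surface
area. By a theorem of Petty \cite{Petty}, this holds if and only if the measure
$nS_{n-1}(K,\cdot)/S(K)$ is isotropic.

\begin{koro}
Let $m=2$, or $m=n=3$, or $2\le m\le n-11$. Among convex bodies in $\R^n$ in surface isotropic
position, cubes are the only minimizers of $V_m(\Psi K)/S(K)^m$. In particular, every such body
in $\R^3$ satisfies
\[V(\Psi K)\ge\frac{4(4+\beta)}{27\pi^2}\,S(K)^3,\]
with equality if and only if $K$ is a cube.
\end{koro}

\begin{proof}
With $\mu=nS_{n-1}(K,\cdot)/S(K)$, we have
\[\Psi K=\frac{\kappa_{n-2}\,S(K)}{n(n-1)\kappa_{n-1}}\,S_\mu.\]
If $K$ is a cube, then $\mu$ is a cross measure. Conversely, if $\eta(\mu)=0$, then $K$ is a
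rectangular box whose facets have equal areas, that is, a cube. Now apply Theorems \ref{thm1}
and \ref{thm2} and formula (\ref{cross3}).
\end{proof}

The opposite bound in $\R^3$ is $V(\Psi K)\le\frac{\pi}{48}S(K)^3$, attained by balls
\cite{MS}. Hence, in surface isotropic position, the optimal range of $V(\Psi K)/S(K)^3$ runs
from about $0.0610$ to about $0.0654$.

\end{document}
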